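\documentclass[10pt,conference]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\tr}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\To}{\Longrightarrow}
\newcommand{\go}{\rightsquigarrow}
\newcommand{\Rd}{\mathsf{Rd}}
\newcommand{\Mv}{\mathsf{M}}
\newcommand{\CG}{\mathbf{C}_{\mathrm{G}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\TB}{\widehat{\mathcal{B}}}

\begin{document}

\title{A Short Proof That Branching Bisimilarity on Normed BPA Is EXPTIME-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that branching bisimilarity on normed BPA (Basic Process Algebra) is $\mathrm{EXPTIME}$-complete. The upper bound is due to He and Huang~\cite{HH}, and the first full proof of the lower bound to Huang and Yin~\cite{HY}. Our algorithm lists all assertions of two kinds about processes of polynomial length, and deletes those not supported by the others. It needs neither prime decompositions nor semantic norms. Our reduction encodes an alternating Turing machine directly, with six rule schemes.
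\end{abstract}

\section{Introduction}

The processes of basic process algebra (BPA) are words, and a process acts by rewriting its leftmost letter. Such a system usually has infinitely many states. Nevertheless, Baeten, Bergstra and Klop~\cite{BBK} showed that strong bisimilarity is decidable when the system is normed, that is, when every process can terminate. Caucal~\cite{Caucal} simplified the argument by means of finite sets of equations that justify one another. Hirshfeld, Jerrum and Moller~\cite{HJM} found such a set in polynomial time by deleting equations from a larger one.

Silent actions make the problem much harder. For the branching bisimilarity of van Glabbeek and Weijland~\cite{GW}, decidability on normed BPA was proved only in 2013 by Fu~\cite{Fu}, who introduced redundant sets and a semantic norm. Czerwi\'nski and Jan\v{c}ar~\cite{CJ} developed prime decompositions relative to redundant sets, and placed the problem in $\mathrm{NEXPTIME}$ by guessing them. He and Huang~\cite{HH} placed it in $\mathrm{EXPTIME}$ by computing them. In every round their algorithm rebuilds a system of primes, decompositions and semantic norms, and its justification takes several dozen lemmas. Jan\v{c}ar~\cite{J17} later simplified the structure theory, but the bound proved there is again $\mathrm{NEXPTIME}$.

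The lower bound was at first attributed to a modification of Mayr's reduction for weak bisimilarity~\cite{Mayr}. Jan\v{c}ar~\cite{J17} pointed out that a proof was missing. Huang and Yin~\cite{HY} supplied one by simulating a counter game with a binary counter and Defender's forcing gadgets.

In this paper we prove both bounds anew. From the literature we use only that branching bisimilarity is an equivalence, that pushdown reachability is decidable in polynomial time, and that $\mathrm{EXPTIME}$ is alternating polynomial space. The simplification has three sources.
\begin{itemize}
\item
Besides equations, we let the algorithm record \emph{inclusions} between sets of moves (Section~\ref{sec:moves}). This makes Caucal's circular reasoning sound in the presence of silent actions.
\item
The condition under which an assertion is kept is \emph{monotone} (Section~\ref{sec:bases}). So the algorithm computes a plain greatest fixed point (Section~\ref{sec:alg}), and no structure has to be maintained on the way. The intermediate sets of equations need not even be equivalences.
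\item
In the reduction (Section~\ref{sec:lower}), one criterion for redundancy takes care of reading the tape, of conjunction and of disjunction. No forcing gadget is used.
\end{itemize}

Several ingredients are borrowed. Redundant sets are Fu's. Treating all candidate sets at once, and letting the empty process use the moves of redundant constants, are ideas from~\cite{HH}. The deletion scheme, and the naming of a suffix by a process on a shortest terminating path, come from~\cite{HJM}. Confining all claims to words of bounded length is in the spirit of the Prover--Refuter game of~\cite{J13}. Storing overwritable data in a redundant set is the idea of~\cite{HY}, and it is noted in~\cite{J17} that a machine tape can be stored in this way.

All proofs not given in the text are in the appendices.

\section{Preliminaries}\label{sec:pre}

\subsection{Normed Basic Process Algebra}

A \emph{BPA system} $\Gamma=(\mathbf{C},\mathcal{A},\Delta)$ consists of finite sets of constants, actions and rules. \emph{Processes} are words over $\mathbf{C}$. We write $\epsilon$ for the empty word and $|\alpha|$ for the length of $\alpha$. The action $\tau$ is \emph{silent} and the others are \emph{visible}. A rule $X\tr{\ell}\delta$ gives the \emph{steps} $X\omega\tr{\ell}\delta\omega$ for all $\omega\in\mathbf{C}^*$.

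To save case distinctions, we also give every process, including $\epsilon$, the \emph{idle} step $\alpha\tr{\tau}\alpha$. It remains true that $\alpha\tr{\ell}\alpha'$ implies $\alpha\omega\tr{\ell}\alpha'\omega$. We write $\alpha\To\beta$ if a path of silent steps leads from $\alpha$ to $\beta$. For given $\Gamma,\alpha,\beta$ this is a reachability question between two configurations of a pushdown system, and so is decidable in polynomial time~\cite{BEM}.

Throughout, $\Gamma$ is \emph{normed}: every process has a path to $\epsilon$. A process $\alpha$ is \emph{ground} if $\alpha\To\epsilon$. The ground processes are the words over the set $\CG$ of ground constants.

\subsection{Bisimulation and Bisimilarity}

\begin{definition}\label{def:bis}
A symmetric relation $\asymp$ is a \emph{bisimulation} if, whenever $\alpha\asymp\beta$ and $\alpha\tr{\ell}\alpha'$, there is an answer $\beta\To\beta''\tr{\ell}\beta'$ with $\alpha\asymp\beta''$ and $\alpha'\asymp\beta'$. \emph{Branching bisimilarity} $\simeq$ is the largest bisimulation.
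\end{definition}

\begin{remark}
Because of the idle steps, this is the semi-branching form of the definition. The largest such relation is an equivalence and is the usual branching bisimilarity~\cite{GW,Basten}.
\end{remark}

The \emph{redundant set} of a process $\omega$ is
\[
\Rd(\omega)=\{X\in\mathbf{C}: X\omega\simeq\omega\}.
\]
The following facts are standard~\cite{GW,Fu,CJ}; we include their proofs.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $\alpha\To\alpha'\To\alpha''\simeq\alpha$, then $\alpha'\simeq\alpha$.
\item If $\omega\simeq\omega'$, then $\alpha\omega\simeq\alpha\omega'$.
\item If $\alpha\omega\simeq\beta\omega$, then $\alpha$ is ground if and only if $\beta$ is. In particular $\Rd(\omega)\subseteq\CG$.
\item $\alpha\omega\simeq\omega$ if and only if $\alpha\in\Rd(\omega)^*$.
\item $\Rd(\epsilon)$ is computable in polynomial time.
\end{enumerate}
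\end{lemma}

Item~2 will be used without mention.

Our problem is to decide, given $\Gamma$ and two processes $\alpha_0,\beta_0$, whether $\alpha_0\simeq\beta_0$. Let $n=|\mathbf{C}|\geq1$. Let $m$ be the least positive bound on the lengths of $\alpha_0$, $\beta_0$ and the right-hand sides of rules. Put $K=nm$, and call a process \emph{short} if its length is at most $5K$.

\section{Local Moves on Normed BPA}\label{sec:moves}

\subsection{Retrospection}\label{sec:retro}

For strong bisimilarity, a set of equations is correct if every step of either side of an equation is answered up to the congruence that the set generates. With silent actions this principle is known to fail~\cite{SM}. Take the rules $A\tr{\tau}B$ and $B\tr{a}\epsilon$, and the equations $A=B$ and $A=\epsilon$. The first equation is true. The second is false but passes the test, since $\epsilon$ can answer $A\tr{\tau}B$ by idling.

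The principle becomes sound if the challenges are whole paths $\alpha\To\mu\tr{\ell}\mu'$. There may be infinitely many of these. We shall handle them by reading $\mu$ from the right, one constant at a time. The part already read is never executed during the challenge, so only its equivalence class matters.

\subsection{Definition of Local Moves}

Let $\equiv$ be a \emph{left congruence}, that is, an equivalence such that $\omega\equiv\omega'$ implies $X\omega\equiv X\omega'$. Let $[\omega]$ be the class of $\omega$.

\begin{definition}
The set of \emph{moves of $\alpha$ over $\omega$}, modulo $\equiv$, is
\[
\Mv(\alpha\mid\omega)=\{([\mu\omega],\ell,[\mu'\omega]) : \alpha\To\mu\tr{\ell}\mu'\}.
\]
We write $\Mv(\alpha)$ for $\Mv(\alpha\mid\epsilon)$.
\end{definition}

Three properties follow from the definition.
\begin{itemize}
\item[M1.] If $\omega\equiv\omega'$, then $\Mv(\alpha\mid\omega)=\Mv(\alpha\mid\omega')$.
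\item[M2.] If $\alpha\To\alpha'\theta$, then $\Mv(\alpha'\mid\theta\omega)\subseteq\Mv(\alpha\mid\omega)$.
\item[M3.] $\Mv(\alpha\omega)$ equals $\Mv(\alpha\mid\omega)\cup\Mv(\omega)$ if $\alpha$ is ground, and $\Mv(\alpha\mid\omega)$ otherwise.
\end{itemize}
For M3, note that a path from $\alpha\omega$ can rewrite a constant of $\omega$ only after erasing $\alpha$.

For $R\subseteq\CG$, let $\rho_R$ be the word that lists the members of $R$ once each, in a fixed order. The next lemma says when a challenge that leaves $\omega$ untouched has an answer that does the same. Its case distinction goes back to Fu; see also~\cite{CJ}.

\begin{lemma}[Locality]\label{lem:local}
Take moves modulo $\simeq$.
\begin{enumerate}
\item If $\alpha\gamma\omega\simeq\beta\omega$ and $\gamma\omega\not\simeq\omega$, then
$\Mv(\alpha\mid\gamma\omega)\subseteq\Mv(\beta\mid\omega)$.
\item If $\alpha\omega\simeq\beta\omega$ and $R=\Rd(\omega)$, then
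$\Mv(\alpha\mid\omega)\subseteq\Mv(\beta\rho_R\mid\omega)$.
\end{enumerate}
\end{lemma}

\subsection{Short Processes}

Two observations keep all processes short. The first is the usual reason why reachable stack contents form a regular language~\cite{Buchi}. The second takes the place of unique decomposition.

\begin{lemma}[Peeling]\label{lem:peel}
If $\alpha$ is short and $\alpha\To\eta X$, then there is a short $\alpha'$ with $\alpha\To\alpha'X$ and $\alpha'\To\eta$.
\end{lemma}

\begin{lemma}[Suffixes]\label{lem:suffix}
If $\alpha\omega\simeq\zeta\theta\omega$, then $\theta\omega\simeq\gamma\alpha'\omega$ for some suffix $\alpha'$ of $\alpha$ and some $\gamma$ with $|\gamma|\leq K$.
\end{lemma}

\section{Bases}\label{sec:bases}

\subsection{Assertions and Their Support}

\begin{definition}
An \emph{assertion} is a formal expression, either an \emph{equation} $\alpha\doteq_R\beta$ or an \emph{inclusion} $\alpha\mid\gamma\sqsubseteq_R\beta$, where $R\subseteq\CG$ and $\alpha,\beta,\gamma$ are short. A \emph{base} is any set of assertions.
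\end{definition}

An assertion speaks about the processes $\omega$ over which all members of $R$ are redundant. The equation claims that $\alpha\omega$ and $\beta\omega$ are equivalent. The inclusion claims that $\Mv(\alpha\mid\gamma\omega)\subseteq\Mv(\beta\mid\omega)$.

A base $\B$ defines, for each $R$, a finite graph on pairs of short processes. It has an edge
\[
(\beta,\sigma)\go_R(\beta',\sigma')
\]
if, for some $\theta$, we have $\beta\To\beta'\theta$ and $\B$ contains $\theta\sigma\doteq_R\sigma'$. Intuitively, the answering process moves silently and promises not to execute $\theta$. In return it may abbreviate the unexecuted part $\theta\sigma$ to $\sigma'$. We write $\go_R^*$ for reachability in this graph.

\begin{definition}\label{def:support}
$\B$ \emph{supports} the equation $\alpha\doteq_R\beta$ if the following holds.
\begin{itemize}
\item[E.] Both or neither of $\alpha,\beta$ are ground, and $\B$ contains
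\[
\alpha\mid\epsilon\sqsubseteq_R\beta\rho_R
\quad\text{and}\quad
\beta\mid\epsilon\sqsubseteq_R\alpha\rho_R .
\]
\end{itemize}
$\B$ \emph{supports} the inclusion $\alpha\mid\gamma\sqsubseteq_R\beta$ if the following two conditions hold.
\begin{itemize}
\item[I1.] Whenever $\alpha\To\mu\tr{\ell}\mu'$ with $|\mu|\leq1$, there are a path $(\beta,\epsilon)\go_R^*(\nu,\sigma)$ and a step $\nu\tr{\ell}\nu'$ such that $\B$ contains
\[
\mu\gamma\doteq_R\nu\sigma
\quad\text{and}\quad
\mu'\gamma\doteq_R\nu'\sigma .
\]
\item[I2.] Whenever $\alpha\To\alpha'X$ with $\alpha'$ short, there are a path $(\beta,\epsilon)\go_R^*(\beta',\sigma)$, a process $\gamma'$ and a set $S$ such that $\B$ contains
\[
X\gamma\doteq_R\gamma'\sigma,
\qquad
\alpha'\mid\gamma'\sqsubseteq_S\beta',
\]
and $Z\sigma\doteq_R\sigma$ for every $Z\in S$.
\end{itemize}
A base is \emph{stable} if it supports all its members.
\end{definition}

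Condition I1 answers a challenge whose source $\mu$ has at most one constant. Condition I2 reads the last constant of a longer source. It then passes from the suffix $\omega$ to the suffix $\sigma\omega$, about which only the set $S$ is remembered.

\begin{theorem}[Soundness]\label{thm:sound}
If a stable base contains $\alpha\doteq_R\beta$ and $R\subseteq\Rd(\omega)$, then $\alpha\omega\simeq\beta\omega$.
\end{theorem}

\subsection{Representing $\simeq$ via a Stable Base}

The \emph{true base} $\TB$ consists of the following assertions, for all processes $\omega$, with $R=\Rd(\omega)$ and moves taken modulo $\simeq$:
\begin{itemize}
\item the equations $\alpha\doteq_R\beta$ with $|\alpha|,|\beta|\leq4K$ and $\alpha\omega\simeq\beta\omega$;
\item the inclusions $\alpha\mid\gamma\sqsubseteq_R\beta$ with $\alpha,\beta$ short, $|\gamma|\leq K$ and $\Mv(\alpha\mid\gamma\omega)\subseteq\Mv(\beta\mid\omega)$.
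\end{itemize}
We call $\omega$ a \emph{witness} of these assertions. Its length is not restricted.

\begin{theorem}[Completeness]\label{thm:complete}
$\TB$ is stable.
\end{theorem}

\section{Description of the Algorithm}\label{sec:alg}

\begin{center}
\fbox{\parbox{0.92\columnwidth}{
\begin{enumerate}
\item Let $\B$ be the set of all assertions.
\item While $\B$ has a member that it does not support, delete that member.
\item Accept if and only if $\B$ contains $\alpha_0\doteq_{\Rd(\epsilon)}\beta_0$.
\end{enumerate}}}
\end{center}

\subsection{The Correctness of the Algorithm}

The final base is stable. Hence, by Theorem~\ref{thm:sound} with $\omega=\epsilon$, acceptance implies $\alpha_0\simeq\beta_0$.

Conversely, an assertion supported by a base is supported by every larger base. By Theorem~\ref{thm:complete}, each deletion therefore preserves $\TB\subseteq\B$. If $\alpha_0\simeq\beta_0$, the equation in step~3 belongs to $\TB$, with witness $\epsilon$, and the algorithm accepts.

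\subsection{The Time Complexity}

There are at most $(n+1)^{5K}$ short processes, and so at most $N=2^{n+1}(n+1)^{15K}$ assertions and deletions. To test support we enumerate short processes, rules and subsets of $\CG$, decide instances of $\To$, and search the graphs $\go_R$. This takes time polynomial in $N$ and the size of $\Gamma$. The set $\Rd(\epsilon)$ is given by Lemma~\ref{lem:basic}(5). We have proved the upper bound.

\begin{theorem}\label{thm:upper}
Whether $\alpha_0\simeq\beta_0$ can be decided in deterministic time $2^{O(nm\log(n+1))}\cdot|\Gamma|^{O(1)}$.
\end{theorem}

\section{The Lower Bound}\label{sec:lower}

\subsection{Alternating Machines}

Every language in $\mathrm{EXPTIME}$ is accepted by a one-tape alternating Turing machine in polynomial space~\cite{CKS}. Fix such a machine. By adding a step counter we may assume that all its computations on every input are finite.

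In state $q$, scanning the symbol $b$, the machine has a set $I(q,b)$ of instructions $(q',b',e)$: enter $q'$, write $b'$, and move by $e=\pm1$. An existential configuration is accepting if some successor is, and a universal one if all successors are. This also covers configurations without successors.

Given an input, let $s$ be the space bound, and let $w_1\ldots w_s$ be the input padded with blanks. The machine starts in state $q_0$ on cell~$1$. We number the cells modulo $s$, so that $i+e$ is always a cell.

\subsection{The Construction}

Let $i,j$ range over cells, $b,c$ over tape symbols, and $q$ over states. There are three kinds of constants.
\begin{itemize}
\item A \emph{record} $W_{j,c}$ says that $c$ was written in cell $j$.
\item A \emph{cell test} $T_{i,b}$ asks whether cell $i$ holds $b$.
\item A \emph{control test} $T_{q,i}^{j,c}$ asks whether, once $c$ is written in cell $j$, the machine accepts from state $q$ on cell $i$.
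\end{itemize}
Put $\pi(T_{i,b})=\epsilon$ and $\pi(T_{q,i}^{j,c})=W_{j,c}$.

The \emph{clauses} of $T_{q,i}^{j,c}$ are the following words. If $q$ is existential, there is a clause $T_{i,b}\,T_{q',i+e}^{i,b'}$ for each $b$ and each $(q',b',e)\in I(q,b)$. If $q$ is universal, there is one clause for each $b$, namely $T_{i,b}$ followed by all $T_{q',i+e}^{i,b'}$ with $(q',b',e)\in I(q,b)$.

The visible actions are $d$ and one action $a_T$ for each test $T$. For all tests $T$ and records $W$ there are the rules
\[
T\tr{\tau}\epsilon,\qquad T\tr{a_T}\pi(T),\qquad W\tr{d}\epsilon .
\]
For each cell test $T=T_{i,b}$ there are the rules
\[
W_{i,b}\tr{a_T}W_{i,b},\qquad W_{j,c}\tr{a_T}W_{j,c}\,T\quad(j\neq i).
\]
For each control test $T$, clause $\theta$ of $T$, and record $W$ there is the rule
\[
W\tr{a_T}\theta\,\pi(T)\,W .
\]
This system is normed and can be built in polynomial time.

\subsection{The Correctness of the Construction}

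A test succeeds when it is redundant. The following criterion drives the whole simulation.

\begin{lemma}\label{lem:test}
Let $T$ be a test and let $\omega$ begin with a record. Then $T\in\Rd(\omega)$ if and only if $\omega\tr{a_T}\omega'$ for some $\omega'\simeq\pi(T)\,\omega$.
\end{lemma}

A \emph{history} is a word of records that mentions every cell. It describes the tape in which each cell holds the symbol of its leftmost record.

\begin{proposition}\label{prop:sim}
Let $\omega$ be a history.
\begin{enumerate}
\item $T_{i,b}\in\Rd(\omega)$ if and only if cell $i$ holds $b$ in $\omega$.
\item Suppose that the configuration with state $q$, head position $i$ and the tape of $W_{j,c}\,\omega$ is reachable. Then it is accepting if and only if $T_{q,i}^{j,c}\in\Rd(\omega)$.
\end{enumerate}
\end{proposition}

Let $\omega_0=W_{1,w_1}\ldots W_{s,w_s}$. By item~2, the machine accepts its input if and only if $T_{q_0,1}^{1,w_1}\omega_0\simeq\omega_0$. Together with Theorem~\ref{thm:upper}, this gives the main result.

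\begin{theorem}
Deciding branching bisimilarity of two processes of a normed BPA system is $\mathrm{EXPTIME}$-complete.
\end{theorem}

\section{Examples}

\subsection{A False Equation}

Return to the system of Section~\ref{sec:retro}. No base supports $A\mid\epsilon\sqsubseteq_\emptyset\epsilon$. Indeed, I1 asks for an answer to $A\To B\tr{a}\epsilon$, while every pair reachable from $(\epsilon,\epsilon)$ has first component $\epsilon$. So this inclusion is deleted, and $A\doteq_\emptyset\epsilon$ then fails condition~E.

\subsection{The Roles of $\rho_R$ and $\gamma$}

Take the rules $T\tr{\tau}\epsilon$, $T\tr{a}\epsilon$, $W\tr{a}W$ and $W\tr{d}\epsilon$. Then $\Rd(W)=\{T\}$, and the step $TW\tr{a}W$ can be answered from $W$ only by executing $W$. Thus $\Mv(T\mid W)\not\subseteq\Mv(\epsilon\mid W)$.

This is why $\rho_R$ appears in condition~E: the true equation $T\doteq_{\{T\}}\epsilon$ relies on $T\mid\epsilon\sqsubseteq_{\{T\}}T$. It also explains the component $\gamma$ of an inclusion. When I2 reads the last constant of $TW$ in $TW\mid\epsilon\sqsubseteq_\emptyset W$, the right side must keep its $W$ executable. It takes $\sigma=\epsilon$ and continues with $T\mid W\sqsubseteq_\emptyset W$.

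\section{Remark}

The earlier upper bounds start from Fu's lemma that the truth of $\alpha\omega\simeq\beta\omega$ depends on $\omega$ only through $\Rd(\omega)$. Here it is a consequence of Theorems~\ref{thm:sound} and~\ref{thm:complete}, applied with $\alpha_0=\alpha$ and $\beta_0=\beta$.

The earlier constructions give more than the complexity classification. The algorithm of~\cite{HH} outputs prime decompositions, and its authors remark that it can be made exponential in $|\CG|$ alone. The reduction of~\cite{HY} also applies to weak bisimilarity. We claim neither of these additions.

\begin{thebibliography}{99}

\bibitem{BBK}
J.~C.~M. Baeten, J.~A. Bergstra and J.~W. Klop, ``Decidability of bisimulation equivalence for processes generating context-free languages,'' \emph{J. ACM}, 40(3), 1993.

\bibitem{Basten}
T.~Basten, ``Branching bisimilarity is an equivalence indeed!'' \emph{Inf. Process. Lett.}, 58(3), 1996.

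\bibitem{BEM}
A.~Bouajjani, J.~Esparza and O.~Maler, ``Reachability analysis of pushdown automata: application to model-checking,'' in \emph{CONCUR}, 1997.

\bibitem{Buchi}
J.~R. B\"uchi, ``Regular canonical systems,'' \emph{Arch. Math. Logik Grundlagenforsch.}, 6, 1964.

\bibitem{Caucal}
D.~Caucal, ``Graphes canoniques de graphes alg\'ebriques,'' \emph{RAIRO Inform. Th\'eor. Appl.}, 24(4), 1990.

\bibitem{CKS}
A.~K. Chandra, D.~C. Kozen and L.~J. Stockmeyer, ``Alternation,'' \emph{J. ACM}, 28(1), 1981.

\bibitem{CJ}
W.~Czerwi\'nski and P.~Jan\v{c}ar, ``Branching bisimilarity of normed BPA processes is in NEXPTIME,'' in \emph{LICS}, 2015. arXiv:1407.0645.

\bibitem{Fu}
Y.~Fu, ``Checking equality and regularity for normed BPA with silent moves,'' in \emph{ICALP}, 2013.

\bibitem{GW}
R.~J. van Glabbeek and W.~P. Weijland, ``Branching time and abstraction in bisimulation semantics,'' \emph{J. ACM}, 43(3), 1996.

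\bibitem{HH}
C.~He and M.~Huang, ``Branching bisimilarity on normed BPA is EXPTIME-complete,'' in \emph{LICS}, 2015. arXiv:1501.04748.

\bibitem{HJM}
Y.~Hirshfeld, M.~Jerrum and F.~Moller, ``A polynomial algorithm for deciding bisimilarity of normed context-free processes,'' \emph{Theor. Comput. Sci.}, 158, 1996.

\bibitem{HY}
M.~Huang and Q.~Yin, ``Two lower bounds for BPA,'' in \emph{CONCUR}, 2017. Preprint with C.~He, arXiv:1702.05578.

\bibitem{J13}
P.~Jan\v{c}ar, ``Bisimilarity on basic process algebra is in 2-ExpTime (an explicit proof),'' \emph{Log. Methods Comput. Sci.}, 9(1:10), 2013.

\bibitem{J17}
P.~Jan\v{c}ar, ``Branching bisimilarity of normed BPA processes as a rational monoid,'' \emph{Log. Methods Comput. Sci.}, 13(4:17), 2017. arXiv:1602.05151.

\bibitem{Mayr}
R.~Mayr, ``Weak bisimilarity and regularity of context-free processes is EXPTIME-hard,'' \emph{Theor. Comput. Sci.}, 330(3), 2005.

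\bibitem{SM}
D.~Sangiorgi and R.~Milner, ``The problem of `weak bisimulation up to','' in \emph{CONCUR}, 1992.

\end{thebibliography}

\appendices

\section{Proofs in Sections~\ref{sec:pre} and~\ref{sec:moves}}

\subsection{Proof of Lemma~\ref{lem:basic}}

1) Relate two processes if each silently reaches a process bisimilar to the other. This relation contains $\simeq$. It is a bisimulation, because a process can first move to a bisimilar copy of its partner and answer from there. It relates $\alpha$ to $\alpha'$.

Consequently, if $\alpha\simeq\beta$, answering a path from $\alpha$ step by step gives a \emph{matching path} from $\beta$. The two paths have the same visible actions and end in bisimilar processes. Every process on the matching path is bisimilar to one on the given path.

2) The pairs $(\alpha\omega,\alpha\omega')$ with $\omega\simeq\omega'$ form a bisimulation. If $\alpha\neq\epsilon$, copy the step; otherwise use $\omega\simeq\omega'$.

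3) Let $v(\alpha)$ be the least number of visible actions on a path from $\alpha$ to $\epsilon$. The function $v$ is finite and additive, and it vanishes exactly on ground processes. A process bisimilar to $\epsilon$ never performs a visible action, so by normedness it is ground. Matching paths now show that $v$ is invariant under $\simeq$. Hence $\alpha\omega\simeq\beta\omega$ gives $v(\alpha)=v(\beta)$.

4) If $\alpha\in\Rd(\omega)^*$, remove its constants one at a time from the right. Conversely, let $\alpha\omega\simeq\omega$. By item~3, $\alpha$ is ground. By item~1, $\theta\omega\simeq\omega$ for every suffix $\theta$ of $\alpha$. So for each suffix $X\theta$ we have $X\omega\simeq X\theta\omega\simeq\omega$.

5) The pairs of processes that can never perform a visible action form a bisimulation. So $X\simeq\epsilon$ exactly when $X$ is such a process. Draw an edge from each constant to the constants in the right-hand sides of its rules. By normedness, every constant of a process can be brought to the front. Hence $X\simeq\epsilon$ if and only if no constant with a visible rule is reachable from $X$ in this graph. \qed

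\subsection{Proof of Lemma~\ref{lem:local}}

Say that $\nu$ \emph{locally answers} a step $\mu\tr{\ell}\mu'$ if
\[
\nu\To\nu''\tr{\ell}\nu',\quad \nu''\omega\simeq\mu\omega,\quad \nu'\omega\simeq\mu'\omega
\]
for some $\nu'',\nu'$. We first observe:
\begin{quote}
$(*)$ If $\nu\omega\simeq\mu\omega\not\simeq\omega$, then $\nu$ locally answers every step of $\mu$.
\end{quote}
Indeed, take an answer of $\nu\omega$ to $\mu\omega\tr{\ell}\mu'\omega$. By Lemma~\ref{lem:basic}(1), all processes before its last step are bisimilar to $\mu\omega$. So none of them is $\omega$, and the answer leaves $\omega$ untouched.

1) By Lemma~\ref{lem:basic}(4), no process of the form $\mu\gamma\omega$ is bisimilar to $\omega$. Given $\alpha\To\mu\tr{\ell}\mu'$, apply $(*)$ in turn to the steps of $\alpha\gamma\To\mu\gamma\tr{\ell}\mu'\gamma$, starting from $\beta$.

2) We have $\alpha\omega\simeq\beta\rho_R\omega$. By induction along a path from $\alpha$, it suffices to prove the following: if $\beta\rho_R\To\nu$ and $\nu\omega\simeq\mu\omega$, then $\beta\rho_R$ locally answers every step $\mu\tr{\ell}\mu'$.

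This is clear for an idle step, and follows from $(*)$ if $\mu\omega\not\simeq\omega$. In the remaining case $\mu,\nu\in R^*$. Then $\nu$ is ground, and hence so is $\beta$. The step is $Z\theta\tr{\ell}\delta\theta$ for a rule $Z\tr{\ell}\delta$, with $Z\in R$ and $\theta\in R^*$. Write $\rho_R=\rho'Z\rho''$. Then
\[
\beta\rho_R\To Z\rho''\tr{\ell}\delta\rho''
\]
is a local answer, because $\rho''\omega\simeq\omega\simeq\theta\omega$. \qed

\subsection{Proof of Lemma~\ref{lem:peel}}

Take a path $\alpha\To\eta X$ without idle steps. Let $\delta$ be the result of the last step taken from a process of length one, or $\delta=\alpha$ if there is no such step. Then $\delta$ is a right-hand side or $\alpha$, so it is short. From $\delta$ on, the rightmost constant is never rewritten. Thus $\delta=\alpha'X$ with $\alpha'\To\eta$. \qed

\subsection{Proof of Lemma~\ref{lem:suffix}}

List the constants as $X_1,\ldots,X_n$ by nondecreasing distance to $\epsilon$. The first step of a shortest path from $X_i$ to $\epsilon$ yields at most $m$ constants, all of smaller index. Erase these one after another. By induction, $X_i$ has a path to $\epsilon$ through processes of length at most $im\leq K$. Therefore $\alpha\omega$ has a path to $\omega$ on which every process has the required form $\gamma\alpha'\omega$.

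Take a matching path from $\zeta\theta\omega$. If it visits $\theta\omega$, we are done. Otherwise it ends in a process $\zeta'\theta\omega\simeq\omega$. Then $\theta\omega\simeq\omega$ by Lemma~\ref{lem:basic}(4), and we take $\gamma=\alpha'=\epsilon$. \qed

\section{Proofs in Section~\ref{sec:bases}}

\subsection{Proof of Theorem~\ref{thm:sound}}

Let $\B$ be stable. Let $\equiv$ be the least left congruence that contains $\simeq$ and is closed under this rule:
\begin{quote}
$(\dagger)$ If $\B$ contains $\alpha\doteq_R\beta$, and $Z\omega\equiv\omega$ for all $Z\in R$, then $\alpha\omega\equiv\beta\omega$.
\end{quote}
It suffices to show that $\equiv$ is a bisimulation. In this proof moves are taken modulo $\equiv$. We say that $\omega$ \emph{fits} $R$ if $Z\omega\equiv\omega$ for all $Z\in R$.

\subsubsection*{Step 1: The inclusions hold}
We claim that if $\B$ contains $\alpha\mid\gamma\sqsubseteq_R\beta$ and $\omega$ fits $R$, then
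\begin{equation}\label{eq:incl}
\Mv(\alpha\mid\gamma\omega)\subseteq\Mv(\beta\mid\omega).
\end{equation}
First note that $(\beta,\epsilon)\go_R^*(\beta',\sigma)$ implies
\begin{equation}\label{eq:go}
\Mv(\beta'\mid\sigma\omega)\subseteq\Mv(\beta\mid\omega),
\end{equation}
by $(\dagger)$, M1 and M2 applied to each edge.

Now let $\alpha\To\mu\tr{\ell}\mu'$ and $x=([\mu\gamma\omega],\ell,[\mu'\gamma\omega])$. We prove $x\in\Mv(\beta\mid\omega)$ by induction on $|\mu|$, for all inclusions of $\B$ and all fitting $\omega$ at once.

If $|\mu|\leq1$, apply I1. By $(\dagger)$,
\[
x=([\nu\sigma\omega],\ell,[\nu'\sigma\omega])\in\Mv(\nu\mid\sigma\omega),
\]
and \eqref{eq:go} finishes this case.

If $|\mu|\geq2$, then $\mu=\eta X$ and $\mu'=\eta'X$ with $\eta\tr{\ell}\eta'$. Lemma~\ref{lem:peel} gives a short $\alpha'$ with $\alpha\To\alpha'X$ and $\alpha'\To\eta$. Take $\beta',\sigma,\gamma',S$ from I2. By $(\dagger)$, the process $\sigma\omega$ fits $S$, and $X\gamma\omega\equiv\gamma'\sigma\omega$. Apply the induction hypothesis to the inclusion $\alpha'\mid\gamma'\sqsubseteq_S\beta'$, the suffix $\sigma\omega$ and the path $\alpha'\To\eta\tr{\ell}\eta'$. It yields
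\[
x=([\eta\gamma'\sigma\omega],\ell,[\eta'\gamma'\sigma\omega])\in\Mv(\beta'\mid\sigma\omega),
\]
and \eqref{eq:go} applies again.

\subsubsection*{Step 2: Equivalent processes have the same moves}
Write $\omega\approx\omega'$ if $\omega\equiv\omega'$ and $\Mv(\omega)=\Mv(\omega')$. This equivalence contains $\simeq$, by Definition~\ref{def:bis} applied along a path. It is a left congruence by M1 and M3. We check that it is closed under $(\dagger)$.

Let $\B$ contain $\alpha\doteq_R\beta$, and let $Z\omega\approx\omega$ for all $Z\in R$. Then $\omega$ fits $R$, so $\alpha\omega\equiv\beta\omega$. Since $\approx$ is a left congruence, removing the constants of $\rho_R$ from the right gives $\beta\rho_R\omega\approx\beta\omega$. By condition~E, \eqref{eq:incl} and M3,
\[
\Mv(\alpha\mid\omega)\subseteq\Mv(\beta\rho_R\mid\omega)\subseteq\Mv(\beta\rho_R\omega)=\Mv(\beta\omega).
\]
If $\alpha$ is ground, then so is $\beta$, and $\Mv(\omega)\subseteq\Mv(\beta\omega)$ as well. So $\Mv(\alpha\omega)\subseteq\Mv(\beta\omega)$ by M3. Condition~E is symmetric, hence $\alpha\omega\approx\beta\omega$.

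As $\equiv$ is the least relation with these properties, $\alpha\equiv\beta$ implies $\Mv(\alpha)=\Mv(\beta)$. If moreover $\alpha\tr{\ell}\alpha'$, then $([\alpha],\ell,[\alpha'])\in\Mv(\beta)$. This is exactly the answer required by Definition~\ref{def:bis}. \qed

\subsection{Proof of Theorem~\ref{thm:complete}}

In this proof moves are taken modulo $\simeq$, and $\go_R$ refers to $\TB$. The equations of $\TB$ satisfy E by Lemma~\ref{lem:basic}(3) and Lemma~\ref{lem:local}(2); the processes $\alpha\rho_R$ and $\beta\rho_R$ are short because $|\rho_R|\leq K$.

Fix an inclusion $\alpha\mid\gamma\sqsubseteq_R\beta$ of $\TB$ and a witness $\omega$. All equations below have sides of length at most $3K+1\leq4K$. So they belong to $\TB$ as soon as they hold over $\omega$.

\subsubsection*{Step 1: Abbreviating a suffix}
We claim the following.
\begin{quote}
Let $\beta\To\eta\theta$, and let $\zeta\theta\omega\simeq\kappa\omega$ for some $\zeta,\kappa$ with $|\kappa|\leq K+1$. Then there is a path $(\beta,\epsilon)\go_R^*(\beta',\sigma)$ with $\beta'\To\eta$, $\sigma\omega\simeq\theta\omega$ and $|\sigma|\leq2K+1$.
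\end{quote}
Use induction on $|\theta|$. If $\theta=\epsilon$, take the empty path. Let $\theta=X\theta_1$. The induction hypothesis, with $\eta X$ and $\zeta X$ in place of $\eta$ and $\zeta$, leads to a pair $(\beta_1,\sigma_1)$ with $\beta_1\To\eta X$, $\sigma_1\omega\simeq\theta_1\omega$ and $|\sigma_1|\leq2K+1$. Lemma~\ref{lem:peel} gives a short $\beta'$ with $\beta_1\To\beta'X$ and $\beta'\To\eta$. Lemma~\ref{lem:suffix} gives $\sigma$ with $\sigma\omega\simeq\theta\omega$ and $|\sigma|\leq K+|\kappa|$. Then $\TB$ contains $X\sigma_1\doteq_R\sigma$, so $(\beta_1,\sigma_1)\go_R(\beta',\sigma)$.

\subsubsection*{Step 2: Condition I1}
Let $\alpha\To\mu\tr{\ell}\mu'$ with $|\mu|\leq1$. The resulting move lies in $\Mv(\beta\mid\omega)$. A step rewrites at most one constant, so there are $\beta\To\nu\theta$ and $\nu\tr{\ell}\nu'$ with $|\nu|\leq1$ and
\[
\nu\theta\omega\simeq\mu\gamma\omega,\qquad \nu'\theta\omega\simeq\mu'\gamma\omega .
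\]
Step~1, with $\eta=\zeta=\nu$ and $\kappa=\mu\gamma$, leads to a pair $(\beta',\sigma)$. One more edge, using $\beta'\To\nu$ and $\sigma\doteq_R\sigma$, leads to $(\nu,\sigma)$. As $\sigma\omega\simeq\theta\omega$ and $|\mu'|,|\nu'|\leq K$, both equations of I1 are in $\TB$.

\subsubsection*{Step 3: Condition I2}
Let $\alpha\To\alpha'X$ with $\alpha'$ short. The move given by the idle step of $\alpha'X$ lies in $\Mv(\beta\mid\omega)$. So $\beta\To\nu$ for some $\nu$ with $\nu\omega\simeq\alpha'X\gamma\omega$. By Lemma~\ref{lem:suffix} there are a factorization $\nu=\eta\theta$ and a process $\gamma'$ with
\begin{equation}\label{eq:cut}
X\gamma\omega\simeq\gamma'\theta\omega,\qquad|\gamma'|\leq K .
\end{equation}
Choose them so that $\theta$ is as short as possible.

Take $(\beta',\sigma)$ from Step~1, with $\zeta=\gamma'$ and $\kappa=X\gamma$, and put $S=\Rd(\sigma\omega)$. Then $\TB$ contains $X\gamma\doteq_R\gamma'\sigma$, and $Z\sigma\doteq_R\sigma$ for all $Z\in S$. It remains to show that $\sigma\omega$ is a witness of $\alpha'\mid\gamma'\sqsubseteq_S\beta'$.

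If $\theta=\epsilon$, then $(\beta',\sigma)=(\beta,\epsilon)$. By M1 and M2,
\[
\Mv(\alpha'\mid\gamma'\omega)\subseteq\Mv(\alpha\mid\gamma\omega)\subseteq\Mv(\beta\mid\omega).
\]

If $\theta\neq\epsilon$, then $X\gamma\omega\not\simeq\theta\omega$. Otherwise \eqref{eq:cut} would hold with the first constant of $\theta$ as $\gamma'$ and the rest as a shorter $\theta$. Thus $\gamma'\sigma\omega\not\simeq\sigma\omega$. Moreover $\alpha'\gamma'\sigma\omega\simeq\nu\omega\simeq\eta\sigma\omega$. Lemma~\ref{lem:local}(1), applied over $\sigma\omega$, and M2 give
\[
\Mv(\alpha'\mid\gamma'\sigma\omega)\subseteq\Mv(\eta\mid\sigma\omega)\subseteq\Mv(\beta'\mid\sigma\omega),
\]
as required. \qed

\section{Proofs in Section~\ref{sec:lower}}

\subsection{Proof of Lemma~\ref{lem:test}}

Records have no silent rules. So if $T\omega\simeq\omega$, the step $T\omega\tr{a_T}\pi(T)\,\omega$ must be answered by an $a_T$-step of $\omega$ itself.

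Conversely, given such an answer, adding $(T\omega,\omega)$ and $(\omega,T\omega)$ to $\simeq$ yields a bisimulation. The silent steps of $T\omega$ are answered by idling, and every step of $\omega$ is copied after $T\omega\tr{\tau}\omega$. \qed

\subsection{Proof of Proposition~\ref{prop:sim}}

1) Let $T=T_{i,b}$. We prove the statement, by induction on length, for every word of records $\omega=W_{j,c}\,\omega_1$ that mentions cell $i$.

If $j=i$, then $\omega$ has an $a_T$-step exactly when $c=b$, and this step leads to $\omega$. Lemma~\ref{lem:test} gives the claim.

If $j\neq i$, Lemma~\ref{lem:test} says that $T\in\Rd(\omega)$ if and only if $W_{j,c}\,T\omega_1\simeq W_{j,c}\,\omega_1$. This is equivalent to $T\omega_1\simeq\omega_1$. One direction is Lemma~\ref{lem:basic}(2); for the other, the unique $d$-steps of the two processes must answer each other. Now apply the induction hypothesis to $\omega_1$.

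2) Use induction on the height of the finite computation tree of the configuration. Let $T=T_{q,i}^{j,c}$ and $\omega'=W_{j,c}\,\omega$. The $a_T$-steps of $\omega$ lead exactly to the processes $\theta\omega'$ with $\theta$ a clause of $T$. By Lemma~\ref{lem:test} and Lemma~\ref{lem:basic}(4), $T\in\Rd(\omega)$ if and only if some clause of $T$ lies in $\Rd(\omega')^*$.

By item~1, the cell test $T_{i,b}$ of a clause is in $\Rd(\omega')$ exactly when $b$ is the scanned symbol. For this $b$ and each instruction $(q',b',e)\in I(q,b)$, the successor configuration has state $q'$, head position $i+e$ and the tape of $W_{i,b'}\,\omega'$. By induction it is accepting if and only if $T_{q',i+e}^{i,b'}\in\Rd(\omega')$.

Hence, for existential $q$, we have $T\in\Rd(\omega)$ exactly when some successor is accepting, and for universal $q$ exactly when all successors are. \qed

\end{document}
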